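\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={16cm,23cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}

\title{Decomposing $1$-Sperner hypergraphs and their graphs\\ via a smallest and a largest hyperedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is \emph{$1$-Sperner} if $|e\setminus f|=1$ for all distinct hyperedges $e,f$ with $|e|\le|f|$. Boros, Gurvich, and Milani\v c proved a decomposition theorem for these hypergraphs and derived from it decompositions of four classes of split, bipartite, and cobipartite graphs. We give a short proof of the graph decompositions that includes a proof of the underlying hypergraph theorem. The idea is to decompose at the unique vertex of a smallest hyperedge that is missing from a largest one. We also simplify the proofs of the accompanying results. In particular, the bound on clique-width drops from $5$ to $4$, and the cubic-time algorithm for domination in $H$-free split graphs is replaced by the formula $\gamma(G)=|V(G)|-\Delta(G)$.
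\end{abstract}

\section{Introduction}

Many properties of a graph are properties of a family of its vertex sets, such as its neighborhoods or its maximal cliques. Structural results on hypergraphs can therefore be turned into results on graphs. Boros, Gurvich, and Milani\v c~\cite{BGM} carried out this program for $1$-Sperner hypergraphs, a subclass of the dually Sperner hypergraphs of Chiarelli and Milani\v c~\cite{CM}. (Definitions are given in Section~\ref{sec:prelim}.)

The main structural result of~\cite{BGM} is a recursive decomposition of four classes of graphs, stated there as Theorems~5.2--5.5. In each class, the vertex set splits into two parts, the neighborhoods of one part in the other form an antichain, and one $6$-vertex induced subgraph is forbidden. The results of~\cite{BGM} on clique-width and domination are deduced from this decomposition.

The difficulty of that result lies in the decomposition theorem for $1$-Sperner hypergraphs, which is quoted from the companion paper~\cite{BGMdec}. The proof given there, the only earlier one known to us, first studies operations on $1$-Sperner hypergraphs, then treats the uniform ones, and then passes to the general case.

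\subsection*{Our results}

We use no result of~\cite{BGM} or~\cite{BGMdec} without proving it.

\medskip
\noindent{\bf 1.~A short proof of the decomposition theorems.}
Lemma~\ref{lem:key} names the vertex at which a $1$-Sperner hypergraph decomposes. Its proof is one paragraph about four hyperedges, with no induction and no separate uniform case. Comparison with a largest hyperedge is already used in~\cite{BGMdec}; what is new here is the explicit choice of the vertex and its direct verification. The four graph decompositions, including their algorithmic parts, then follow together (Theorem~\ref{thm:main}). The passage from graphs to hypergraphs is that of~\cite{BGM}.

\medskip
\noindent{\bf 2.~Clique-width.}
Theorems~6.2--6.5 of~\cite{BGM} give $5$-expressions for the four classes in time $\OO(n^4)$. The same recursion, with one label reused, gives $4$-expressions in time $\OO(n^3)$ (Theorem~\ref{thm:cw}).

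\medskip
\noindent{\bf 3.~Domination.}
Theorem~7.5 of~\cite{BGM} solves three domination problems on $H$-free split graphs in time $\OO(n^3)$. Its proof combines the clique-width bound with the algorithms of Courcelle et al.~\cite{CMR} and Oum~\cite{Oum}. We show by a direct count that these graphs attain the classical bound $\gamma\le n-\Delta$ (see Berge~\cite{Berge}; the case of equality was studied by Favaron and Mynhardt~\cite{FM}). All three problems are then solvable in linear time (Theorem~\ref{thm:dom}).

\medskip
\noindent{\bf 4.~Threshold and domishold graphs.}
We also reprove the characterizations in Theorems~3.2--3.6 of~\cite{BGM}. Here the gain is more modest and several steps follow the original. One exchange of two vertices replaces the four claims used for clique hypergraphs, and the forbidden subgraph theorem of Benzaken and Hammer~\cite{BH} is no longer needed.

\subsection*{Structure of the paper}

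Section~\ref{sec:prelim} fixes the terminology. Sections~\ref{sec:hyper} and~\ref{sec:graphs} contain the whole proof of the main theorem. Sections~\ref{sec:cw}, \ref{sec:dom}, and~\ref{sec:char} treat clique-width, domination, and the characterizations, respectively.

\section{Preliminaries}\label{sec:prelim}

We write $X+x$ for $X\cup\{x\}$ and $X-x$ for $X\setminus\{x\}$. Parts of a partition may be empty.

\subsection{Preliminaries on graphs}

Graphs are finite and simple. For a graph $G=(V,E)$ we put $n=|V|$, and we denote by $N(v)$ and $N[v]$ the open and closed neighborhoods of $v$, by $\Delta(G)$ the maximum degree, and by $\overline G$ the complement. A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$.

\medskip
\noindent{\bf Sperner partitions.}
Let $a,b\in\{0,1\}$. A partition $(A,B)$ of $V$ has \emph{type $(a,b)$} if $A$ is an independent set (when $a=0$) or a clique (when $a=1$), and likewise for $B$ and $b$. For $v\in B$, let
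\[e_v=N(v)\cap A.\]
The partition is \emph{Sperner} if $e_u\not\subseteq e_v$ for all distinct $u,v\in B$.

Let $F_{a,b}$ be the graph with a partition $(\{x,x',y,y'\},\{u,v\})$ of type $(a,b)$ in which $e_u=\{x,x'\}$ and $e_v=\{y,y'\}$. Thus $F_{0,0}=2P_3$, and $F_{0,1}$ is the graph $H$ obtained from $2P_3$ by joining the centers of the two paths. The four classes of~\cite{BGM} consist of the $F_{a,b}$-free graphs having a Sperner partition of type $(a,b)$. They are named there as follows.
\begin{center}
\begin{tabular}{c|c|l}
$(a,b)$ & $F_{a,b}$ & graphs with a Sperner partition of type $(a,b)$\\ \hline
$(0,1)$ & $H$ & clique-Sperner split graphs\\[2pt]
$(1,0)$ & $\overline H$ & independent-Sperner split graphs\\[2pt]
$(0,0)$ & $2P_3$ & right-Sperner bigraphs\\[2pt]
$(1,1)$ & $\overline{2P_3}$ & complements of right-Sperner bigraphs
\end{tabular}
\end{center}
Complementing $G$ replaces $(a,b)$ by $(1-a,1-b)$ and each $e_v$ by $A\setminus e_v$, so it preserves the Sperner property. Also $\overline{F_{a,b}}\cong F_{1-a,1-b}$.

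\medskip
\noindent{\bf Matrix partitions.}
Let $M$ be a symmetric matrix over $\{0,1,\ast\}$. A partition $(V_1,\dots,V_k)$ of $V$ is an \emph{$M$-partition}~\cite{FHKM} if distinct vertices $u\in V_i$ and $v\in V_j$ are adjacent whenever $M_{ij}=1$ and non-adjacent whenever $M_{ij}=0$. As in~\cite{BGM}, we use the matrices
\[
M[a,b]=\begin{pmatrix}
a&a&a&1&0\\ a&a&a&\ast&1\\ a&a&a&0&\ast\\ 1&\ast&0&b&b\\ 0&1&\ast&b&b
\end{pmatrix}.
\]

\noindent{\bf Clique-width.}
A \emph{$k$-expression} builds a graph with vertex labels in $\{1,\dots,k\}$ from four operations: $i(v)$ creates a vertex $v$ with label $i$; $\oplus$ is disjoint union; $\rho_{i\to j}$ changes label $i$ to $j$; and $\eta_{i,j}$, for $i\ne j$, joins all vertices labeled $i$ to all vertices labeled $j$. The \emph{clique-width} of $G$ is the least $k$ for which some $k$-expression builds $G$.

\medskip
\noindent{\bf Domination.}
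A set $D\subseteq V$ is \emph{dominating} if it meets every $N[v]$, \emph{total dominating} if it meets every $N(v)$, and \emph{connected dominating} if it is dominating and $G[D]$ is connected. The minimum sizes of such sets are $\gamma(G)$, $\gamma_t(G)$, and $\gamma_c(G)$.

\medskip
\noindent{\bf Threshold and domishold graphs.}
Weights $w(v)$ and thresholds $t$ are non-negative integers, and $w(X)=\sum_{v\in X}w(v)$. A graph is \emph{threshold} if, for some $(w,t)$, its independent sets are exactly the sets $X$ with $w(X)\le t$. It is \emph{domishold} if, for some $(w,t)$, its dominating sets are exactly those with $w(X)\ge t$. We need the following theorem only in Section~\ref{sec:char}.

\begin{theorem}[Chv\'atal and Hammer~\cite{CH}]\label{thm:CH}
A graph is threshold if and only if it has no four distinct vertices $p,q,r,s$ such that $pq,rs$ are edges and $pr,qs$ are not. In particular, the complement of a threshold graph is threshold.
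\end{theorem}

\subsection{Preliminaries on hypergraphs}

A \emph{hypergraph} $\HH=(V,E)$ consists of a finite set $V$ and a set $E$ of subsets of $V$, its \emph{hyperedges}.

\medskip
\noindent{\bf $1$-Sperner hypergraphs.}
We call $\HH$ \emph{$1$-Sperner} if
\begin{equation}\label{eq:sperner}
|e\setminus f|=1\qquad\text{for all distinct $e,f\in E$ with $|e|\le|f|$.}
\end{equation}
Equivalently, no hyperedge contains another, and no two hyperedges have both differences of size at least two.

\medskip
\noindent{\bf Threshold and $2$-asummable hypergraphs.}
These notions are needed only in Section~\ref{sec:char}. A set $X\subseteq V$ is \emph{dependent} if it contains a hyperedge, and \emph{independent} otherwise. We call $\HH$ \emph{threshold} if, for some $(w,t)$, the dependent sets are exactly those with $w(X)\ge t$. We call it \emph{$2$-asummable} if there are no dependent sets $S,T$ and independent sets $S',T'$ whose characteristic vectors satisfy $\chi^S+\chi^T=\chi^{S'}+\chi^{T'}$. Two hypergraphs on $V$ are \emph{dual} if every set $X$ is dependent in the first exactly when $V\setminus X$ is independent in the second. The following facts are standard.

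\begin{observation}\label{obs:dual}
Threshold hypergraphs are $2$-asummable. If a hypergraph is threshold (resp., $2$-asummable), then so is any hypergraph dual to it.
\end{observation}

\begin{proof}
In a threshold hypergraph, $w(S)+w(T)\ge 2t>w(S')+w(T')$ for dependent $S,T$ and independent $S',T'$. For the dual, use the threshold $\max\{0,w(V)-t+1\}$ (resp., complement the four sets).
\end{proof}

\section{Decomposing $1$-Sperner hypergraphs}\label{sec:hyper}

The next lemma is the core of the paper.

\begin{lemma}\label{lem:key}
In a $1$-Sperner hypergraph, let $e$ and $f$ be distinct hyperedges of minimum and maximum size, respectively, and let $e\setminus f=\{z\}$. Then $g\setminus h=\{z\}$ for all hyperedges $g,h$ with $z\in g$ and $z\notin h$.
\end{lemma}

\begin{proof}
By~\eqref{eq:sperner}, it is enough to show that $|g|\le|h|$. Suppose instead that
\[|e|\le|h|<|g|\le|f|.\]
Since $z$ lies in $e$ and $g$ but not in $h$ or $f$, condition~\eqref{eq:sperner} gives
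\[e\setminus h=e\setminus f=g\setminus f=\{z\}.\]
As $|e|<|g|$ and $|h|<|f|$, condition~\eqref{eq:sperner} also provides vertices $x\in e\setminus g$ and $y\in h\setminus f$. Neither is $z$. By the displayed equalities, $x$ lies in both $h$ and $f$, and $y$ does not lie in $g$. So $x$ and $y$ both belong to $h\setminus g$, and they are distinct because $f$ contains $x$ but not $y$. This contradicts $|h\setminus g|=1$.
\end{proof}

The decomposition theorem of~\cite{BGMdec} follows at once. In the language of that paper, it says that $\HH$ is the \emph{gluing} of $\HH_1$ and $\HH_2$.

\begin{theorem}[Boros, Gurvich, and Milani\v c~\cite{BGMdec}]\label{thm:hyper}
Let $\HH=(V,E)$ be a $1$-Sperner hypergraph with $V\neq\emptyset$. Then there is a partition $V=\{z\}\cup V_1\cup V_2$ such that every hyperedge containing $z$ is disjoint from $V_2$ and every hyperedge avoiding $z$ contains $V_1$. Moreover, the hypergraphs
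\[\HH_1=(V_1,\{g-z: z\in g\in E\})\quad\text{and}\quad \HH_2=(V_2,\{h\setminus V_1: z\notin h\in E\})\]
are $1$-Sperner.
\end{theorem}

\begin{proof}
Take $z$ from Lemma~\ref{lem:key} if $|E|\ge2$, and take any vertex otherwise. In both cases $g-z\subseteq h$ whenever $g,h\in E$ and $z\in g\setminus h$. Let $V_1$ be the union of the sets $g-z$ with $z\in g\in E$, and let $V_2=V\setminus(V_1+z)$. This partition is as required. The last assertion holds because removing a common subset from two sets does not change their differences.
\end{proof}

\section{A decomposition theorem for four graph classes}\label{sec:graphs}

We now prove the main theorem. Its cases $(a,b)=(0,1),(1,0),(0,0),(1,1)$ are Theorems~5.2, 5.3, 5.4, and~5.5 of~\cite{BGM}, in this order.

\begin{theorem}\label{thm:main}
Let $a,b\in\{0,1\}$ and let $G$ be an $F_{a,b}$-free graph with $n\ge2$ vertices.
\begin{enumerate}
\item[(i)] For every Sperner partition $(A,B)$ of $G$ of type $(a,b)$, there are partitions $A=\{z\}\cup A^1\cup A^2$ and $B=B^1\cup B^2$ such that $(\{z\},A^1,A^2,B^1,B^2)$ is an $M[a,b]$-partition of $G$ and, for $i=1,2$, the pair $(A^i,B^i)$ is a Sperner partition of the $F_{a,b}$-free graph $G_i=G[A^i\cup B^i]$. They can be computed from $(A,B)$ in time $\OO(n^2)$.
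\item[(ii)] In time $\OO(n^3)$, one can find a Sperner partition of $G$ of type $(a,b)$ or determine that none exists.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The sets $e_v$, $v\in B$, are pairwise incomparable. In particular $A\ne\emptyset$, as otherwise $n=|B|\le1$. If $e_u\setminus e_v$ and $e_v\setminus e_u$ both had at least two elements, then $u$, $v$, and two vertices from each difference would induce $F_{a,b}$. Hence $(A,\{e_v:v\in B\})$ is $1$-Sperner.

Let $A=\{z\}\cup A^1\cup A^2$ be the partition from Theorem~\ref{thm:hyper}, and put $B^1=N(z)\cap B$ and $B^2=B\setminus B^1$. That theorem says that there are no edges between $A^2$ and $B^1$, and that all edges between $A^1$ and $B^2$ are present. So we have an $M[a,b]$-partition. Within each $B^i$, the differences of the sets $e_v\cap A^i$ equal those of the sets $e_v$, so $(A^i,B^i)$ is Sperner. Finding a smallest and a largest $e_v$, then $z$, and then the other four parts takes time $\OO(n^2)$.

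\smallskip
(ii) By complementation we may assume $a=0$. A given partition can be tested in time $\OO(n^3)$, so it suffices to produce at most two candidates, one of which works if any partition does.

For $b=0$ we argue as in~\cite{BGM}. We may assume that $G$ is bipartite. Being $2P_3$-free, it has at most one component with three or more vertices. Put the isolated vertices in $A$, split each two-vertex component between $A$ and $B$, and try both bipartitions of the large component, if there is one. Vertices of $B$ in different components now have non-empty disjoint neighborhoods, so only the choice on the large component matters.

Let $b=1$. Order the vertices as $v_1,\dots,v_n$ with degrees $d_1\ge\dots\ge d_n$, in the spirit of~\cite{HS}, and take $B^*=\{v_i:d_i\ge i\}$ as the candidate for the clique. Suppose that $(A,B)$ is a Sperner partition of type $(0,1)$, and let $k=|B|$. If $k\le1$, then $G$ is edgeless or a star with isolated vertices, and $B^*$ is empty or consists of a center of the star; so it works. If $k\ge2$, no $e_v$ is empty, so degrees are at least $k$ on $B$ and at most $k$ on $A$. If some $x\in A$ has degree $k$, then every $e_v$ contains $x$, and so contains it properly; all degrees on $B$ then exceed $k$. In either case $B=\{v_1,\dots,v_k\}$ and $d_k\ge k\ge d_{k+1}$, that is, $B=B^*$.
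\end{proof}

\section{Implications for clique-width}\label{sec:cw}

\begin{theorem}\label{thm:cw}
Every $F_{a,b}$-free graph $G$ with a Sperner partition of type $(a,b)$ has clique-width at most $4$. A $4$-expression of length $\OO(n)$ can be computed from $G$ in time $\OO(n^3)$.
\end{theorem}

\begin{proof}
Find a Sperner partition $(A,B)$ by Theorem~\ref{thm:main}(ii). We recursively build $G$ with label $1$ on $A$ and label $2$ on $B$. This is trivial for $n=1$. For $n\ge2$, apply Theorem~\ref{thm:main}(i) and let $\tau_1,\tau_2$ be such expressions for $G_1,G_2$, omitting empty graphs. Write $\eta^1=\eta$ and let $\eta^0$ do nothing. Then
\[
\sigma=\rho_{3\to1}\,\eta_{1,4}\,\eta_{1,3}^{a}\,\eta_{2,4}^{b}\bigl(\tau_1\oplus\rho_{1\to3}\,\rho_{2\to4}(\tau_2)\bigr)
\]
builds $G-z$ with label $1$ on $A^1\cup A^2$, label $2$ on $B^1$, and label $4$ on $B^2$. Label $3$ is free again, and
\[
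\rho_{4\to2}\,\rho_{3\to1}\,\eta_{2,3}\,\eta_{1,3}^{a}\bigl(\sigma\oplus3(z)\bigr)
\]
builds $G$ with the required labels. Each step removes its own vertex $z$, adds a bounded number of symbols, and takes time $\OO(n^2)$.
\end{proof}

\section{Consequences for domination problems}\label{sec:dom}

For domination, neither the decomposition nor the Sperner condition is needed. We only compare neighborhoods by size, as is done for $2P_3$-free bipartite graphs in~\cite{AALM}.

\begin{theorem}\label{thm:dom}
Every $H$-free split graph $G=(V,E)$ satisfies $\gamma(G)=n-\Delta(G)$. If $G$ has no isolated vertices, then also $\gamma_c(G)=n-\Delta(G)$ and $\gamma_t(G)=\max\{2,n-\Delta(G)\}$. Optimal sets for all three problems can be found in time $\OO(|V|+|E|)$.
\end{theorem}

\begin{proof}
If $v$ has maximum degree, then $V\setminus N(v)$ is a dominating set of size $n-\Delta(G)$. The edgeless case is trivial, and otherwise deleting an isolated vertex lowers both $\gamma(G)$ and $n-\Delta(G)$ by one. So assume that there are no isolated vertices. Partition $V$ into an independent set $A$ and a clique $B$. In any dominating set we may replace each vertex of $A$ by a neighbor, obtaining a dominating subset of $B$ that is no larger.

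Let $D\subseteq B$ be a minimum dominating set, and let $u$ be a vertex of largest degree in $D$. Every other $u'\in D$ has at most one neighbor outside $N[u]$. Indeed, otherwise $|e_u\setminus e_{u'}|\ge|e_{u'}\setminus e_u|\ge2$, which gives an induced $H$. Since $D\subseteq N[u]$ and $D$ is dominating,
\[n\le|N[u]|+(|D|-1)\le\Delta(G)+\gamma(G).\]
Thus $V\setminus N(v)$ is a minimum dominating set.

The partition $(A,B)$ can be found in linear time~\cite{HS}, and the replacement above turns $V\setminus N(v)$ into a dominating clique of size $\gamma(G)$. This clique is a connected dominating set. It is also a total dominating set unless it is a single vertex, in which case we add a neighbor. Finally, a graph with $n\ge2$ and an isolated vertex has no total or connected dominating set.
\end{proof}

\section{Characterizations of threshold and domishold graphs}\label{sec:char}

We first need the fact that $1$-Sperner hypergraphs are threshold~\cite{CM}. The idea of deriving it from the decomposition is due to~\cite{BGMdec}.

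\begin{lemma}\label{lem:threshold}
Every $1$-Sperner hypergraph $\HH=(V,E)$ is threshold, with positive weights.
\end{lemma}

\begin{proof}
If $E=\emptyset$, take $w\equiv1$ and $t=|V|+1$. If $E=\{e\}$, take weight $|V|+1$ on $e$, weight $1$ elsewhere, and $t=w(e)$. Otherwise decompose $\HH$ at the vertex $z$ of Lemma~\ref{lem:key}. Both $\HH_1$ and $\HH_2$ have a hyperedge, and by induction on $|V|$ they have suitable pairs $(w_1,t_1)$ and $(w_2,t_2)$. Put $L=w_2(V_2)+1$ and
\[
w=Lw_1\text{ on }V_1,\qquad w=w_2\text{ on }V_2,\qquad t=Lw_1(V_1)+t_2,\qquad w(z)=t-Lt_1.
\]
As $w_1(V_1)\ge t_1$, we have $w(z)\ge0$. Equality would force $w_1(V_1)=t_1$ and $t_2=0$, making both $V_1+z$ and $V_1$ hyperedges. So $w(z)>0$.

Let $X\subseteq V$. If $z\in X$, then $X$ is dependent exactly when $w_1(X\cap V_1)\ge t_1$. If $z\notin X$, it is dependent exactly when $V_1\subseteq X$ and $w_2(X\cap V_2)\ge t_2$. Since $L>w_2(V_2)$, the condition is equivalent to $w(X)\ge t$ in both cases.
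\end{proof}

Below, \emph{exchanging} $x\in S\setminus T$ and $y\in T\setminus S$ means passing from $S,T$ to $S'=S-x+y$ and $T'=T-y+x$. This preserves the sum of the characteristic vectors.

\subsection{Threshold graphs}

Let $\mathcal C(G)$ and $\mathcal{VC}(G)$ be the hypergraphs on $V(G)$ formed by the maximal cliques and by the minimal vertex covers of $G$. The \emph{co-occurrence graph} of a hypergraph joins two vertices when some hyperedge contains both.

\begin{theorem}[{\cite[Theorems 3.2--3.4]{BGM}}]
For a graph $G$, the following are equivalent:
\begin{enumerate}
\item[(1)] $G$ is threshold;
\item[(2)] $\mathcal C(G)$ is $1$-Sperner;
\item[(3)] $\mathcal C(G)$ is threshold;
\item[(4)] $\mathcal C(G)$ is $2$-asummable;
\item[(5)] $G$ is the co-occurrence graph of a $1$-Sperner hypergraph.
\end{enumerate}
The same holds with $\mathcal{VC}(G)$ in place of $\mathcal C(G)$.
\end{theorem}

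\begin{proof}
Lemma~\ref{lem:threshold} and Observation~\ref{obs:dual} give $(2)\Rightarrow(3)\Rightarrow(4)$. Since $G$ is the co-occurrence graph of $\mathcal C(G)$, we have $(2)\Rightarrow(5)$. If $p,q,r,s$ are as in Theorem~\ref{thm:CH}, then hyperedges containing $\{p,q\}$ and $\{r,s\}$ have both differences of size at least two. So $(5)\Rightarrow(1)$.

Now suppose that (2) fails, and let $S,T$ be maximal cliques with both differences of size at least two. We show that (1) and (4) fail. By maximality, the non-edges between $S\setminus T$ and $T\setminus S$ form a bipartite graph without isolated vertices. It is not a star, so it has two disjoint edges, and (1) fails by Theorem~\ref{thm:CH}.

Exchange vertices $x\in S\setminus T$ and $y\in T\setminus S$, chosen adjacent if possible. If they are adjacent, every clique in $S'$ extends by $x$. If not, $y$ has no neighbor in $S\setminus T$, so every clique in $S'$ lies in $S-x\subsetneq S$ or in $(S\cap T)+y\subsetneq T$. Thus $S'$ contains no maximal clique. By symmetry neither does $T'$, and (4) fails.

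The hyperedges of $\mathcal{VC}(G)$ are the complements of those of $\mathcal C(\overline G)$. Hence $\mathcal{VC}(G)$ is $1$-Sperner if and only if $\overline G$, or equivalently $G$, is threshold. In that case it is threshold and $2$-asummable. Conversely, if $G$ is not threshold, take $p,q,r,s$ as in Theorem~\ref{thm:CH}. The complements of $\{p,r\}$ and $\{q,s\}$ are vertex covers, while those of $\{p,q\}$ and $\{r,s\}$ are not. So $\mathcal{VC}(G)$ is not $2$-asummable.
\end{proof}

\subsection{Domishold graphs}

Let $\mathcal N(G)$ and $\mathcal D(G)$ be the hypergraphs on $V(G)$ formed by the minimal closed neighborhoods and by the minimal dominating sets of $G$.

\begin{theorem}[{\cite[Theorems 3.5 and 3.6]{BGM}}]
For a graph $G$, the following are equivalent:
\begin{enumerate}
\item[(1)] $G$ is domishold;
\item[(2)] $\mathcal N(G)$ is $1$-Sperner;
\item[(3)] $\mathcal N(G)$ is threshold;
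\item[(4)] $\mathcal N(G)$ is $2$-asummable;
\item[(5)] $\mathcal D(G)$ is threshold;
\item[(6)] $\mathcal D(G)$ is $2$-asummable.
\end{enumerate}
\end{theorem}

\begin{proof}
By definition $(1)\Leftrightarrow(5)$, and the hypergraphs $\mathcal N(G)$ and $\mathcal D(G)$ are dual. By Observation~\ref{obs:dual} and Lemma~\ref{lem:threshold}, only $(4)\Rightarrow(2)$ remains. We use exchanges like those in~\cite{BGM}. Assuming (4), we first show that
\begin{equation}\label{eq:nested}
\text{any two non-adjacent vertices $p,q$ satisfy $N(p)\subseteq N(q)$ or $N(q)\subseteq N(p)$.}
\end{equation}
Otherwise, exchange $p$ and $q$ between $N[p]$ and $N[q]$. The set $N(p)+q$ does not contain $N[q]$, and it contains no $N[r]$ with $r\in N(p)$ because it misses $p$. So it is independent in $\mathcal N(G)$. The same holds for $N(q)+p$, contrary to (4).

Suppose that (2) fails. Then there are vertices $u,v$ with distinct $x,x'\in N[u]\setminus N[v]$ and distinct $y,y'\in N[v]\setminus N[u]$. By~\eqref{eq:nested}, $u$ and $v$ are adjacent. Again by~\eqref{eq:nested}, each of $x,x'$ is adjacent to each of $y,y'$, since $u$ is a neighbor of the first pair only and $v$ of the second pair only.

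Exchange $x$ and $y$ between $N[u]$ and $N[v]$, and suppose that $N[p]\subseteq N[u]-x+y$ for some $p$. Then $x,y'\notin N[p]$. As $u$ and $y$ are adjacent to $x$, neither is $p$, so $p\in N(u)$. Now $u\in N(p)\setminus N(y')$ and $x\in N(y')\setminus N(p)$, contrary to~\eqref{eq:nested}. Hence $N[u]-x+y$ is independent in $\mathcal N(G)$, and by symmetry so is $N[v]-y+x$. This contradicts (4).
\end{proof}

\end{document}
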